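\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{fact}{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gal}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}
\title[Torsion on CM Elliptic Curves in Odd and Prime Degree]{Torsion Points on CM Elliptic Curves in Odd and Prime Degree: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Odd Degree Theorem of Bourdon, Clark and Stankewicz, which classifies the torsion subgroups of CM elliptic curves over number fields of odd degree. Both the restrictions and the constructions rest on the fact that a Galois element which moves the CM field has trace zero on the Tate module. We then prove their Prime Degree Theorem by hand, without computed tables or the solution of the class number one problem. Its $17$ curves turn out to form $15$ classes up to isomorphism and Galois conjugation. The Shifted Prime Degree Theorem follows as well.
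\end{abstract}

\maketitle
\tableofcontents

\noindent
Number fields are taken inside $\C$. We write $\gal_F$ for the absolute Galois group of $F$, $\cc$ for complex conjugation and $\chi$ for the cyclotomic character. Put $\zeta_n = e^{2\pi i/n}$ and $\Q(\zeta_n)^+ = \Q(\zeta_n) \cap \R$. When $E$ is an elliptic curve with complex multiplication (CM), $\OO$ denotes its geometric endomorphism ring, $\Delta$ the discriminant of $\OO$, $K$ the fraction field of $\OO$, and $h(\Delta)$ the order of $\Pic \OO$. A subgroup of $E_{/F}$ is \textbf{$F$-rational} if it is $\gal_F$-stable.

\section{Introduction}

\subsection{Motivation}
\textbf{} \\ \\ \noindent
Olson \cite{Olson} showed that the torsion subgroups of CM elliptic curves over $\Q$ are exactly the six commutative groups of order $1$, $2$, $3$, $4$ or $6$. As in \cite{BCS}, we call a CM elliptic curve $E_{/F}$ \textbf{Olson} when $E(F)[\tors]$ is one of these groups.

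Bourdon, Clark and Stankewicz \cite{BCS}, building on work of Aoki \cite{Aoki95}, \cite{Aoki06}, determined what else can happen when $[F:\Q]$ is odd or prime. Their answers are easy to state, but the proofs draw on a good deal of machinery. The purpose of this paper is to reach the same answers with much less.

\subsection{The Main Results of the Paper}
\textbf{} \\ \\ \noindent
The three theorems of this section are due to Bourdon, Clark and Stankewicz. Most of the restrictions in the first go back to \cite[Cor. 9.4]{Aoki95}.

\begin{thm}(Odd Degree Theorem)
\label{ODD}
Let $T$ be the torsion subgroup of $E(F)$, where $E_{/F}$ is a CM elliptic curve and $[F:\Q]$ is odd. \\
a) Up to isomorphism, $T$ is one of the following, with $\ell$ prime and $n \geq 1$:
\begin{enumerate}
\item $0$, $\Z/2\Z$, $\Z/4\Z$ or $\Z/2\Z \oplus \Z/2\Z$;
\item $\Z/\ell^n\Z$ with $\ell \equiv 3 \pmod 8$;
\item $\Z/2\ell^n\Z$ with $\ell \equiv 3 \pmod 4$.
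\end{enumerate}
In cases (2) and (3) the CM field is $\Q(\sqrt{-\ell})$. \\
b) The case $T \cong \Z/2\Z \oplus \Z/2\Z$ requires $\Delta = -4$. \\
c) The case $T \cong \Z/4\Z$ requires $\Delta \in \{-4,-16\}$. \\
d) Every group in part a) occurs for some such $F$ and $E$.
\end{thm}

\noindent
For the second theorem we use the families
\[ E(b,c): y^2+(1-c)xy-by = x^3-bx^2, \qquad W(a,b): y^2 = x(x+a^2)(x+b^2). \]
Two pairs $(F,E)$ and $(F',E')$ are \textbf{isomorphic} if some field isomorphism $F \to F'$ carries $E$ to a curve which is $F'$-isomorphic to $E'$.

\begin{thm}(Prime Degree Theorem)
\label{PRIME}
The pairs $(F,E)$ with $[F:\Q]$ prime and $E_{/F}$ a non-Olson CM elliptic curve are listed, up to isomorphism and without repetition, in the following table.
{\footnotesize
\[ \renewcommand{\arraystretch}{1.25}
\begin{array}{r|c|c|c|c}
 & F & E & \Delta & E(F)[\tors] \\ \hline
1 & \Q(\sqrt{-3}) & y^2+y=x^3 & -3 & \Z/3\Z \oplus \Z/3\Z \\
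2 & \Q(\sqrt{-3}) & y^2=x^3+1 & -3 & \Z/2\Z \oplus \Z/6\Z \\
3 & \Q(\sqrt{-3}) & E(\zeta_3,-1) & -3 & \Z/7\Z \\
4 & \Q(i) & E(i,i) & -4 & \Z/10\Z \\
5 & \Q(i) & W(1+i,1-i) & -4 & \Z/2\Z \oplus \Z/4\Z \\
6 & \Q(\sqrt{-7}) & W(1,\frac{3+\sqrt{-7}}{2}) & -7 & \Z/2\Z \oplus \Z/4\Z \\
7 & \Q(\sqrt{2}) & W(1,\sqrt{2}) & -4 & \Z/2\Z \oplus \Z/4\Z \\
8 & \Q(\sqrt{2}) & W(1,1+\sqrt{2}) & -8 & \Z/2\Z \oplus \Z/4\Z \\
9 & \Q(\sqrt{2}) & W(1+\sqrt{2},1-\sqrt{2}) & -16 & \Z/2\Z \oplus \Z/4\Z \\
10 & \Q(\sqrt{3}) & y^2=x^3-15x+22 & -12 & \Z/2\Z \oplus \Z/6\Z \\
11 & \Q(\zeta_9)^+ & y^2+y=x^3 & -3 & \Z/9\Z \\
12 & \Q(\zeta_9)^+ & y^2+y=x^3-30x+63 & -27 & \Z/9\Z \\
13 & \Q(\zeta_7)^+ & y^2+xy=x^3-x^2-107x+552 & -7 & \Z/14\Z \\
14 & \Q(\zeta_7)^+ & y^2+xy=x^3-x^2-1822x+30393 & -28 & \Z/14\Z \\
15 & \Q(\zeta_{11})^+ & y^2+y=x^3-x^2-7x+10 & -11 & \Z/11\Z
\end{array} \]
}
\end{thm}

\begin{remark}
The table in the arXiv version of \cite{BCS} has the same fields, discriminants and groups, but it has $17$ rows. Its two curves over $\Q(\sqrt{-7})$ become isomorphic when one of them is conjugated. Its two curves over $\Q(\sqrt{3})$, namely $E(\frac49,\frac13)$ and $E(\frac{1-\sqrt3}{9},\frac{-2+\sqrt3}{3})$, are already isomorphic over that field: with $u = 1+\sqrt3$, their invariants $(c_4,c_6)$ are $(\frac{80}{9},-\frac{704}{27})$ and $(\frac{80}{9}u^{-4},-\frac{704}{27}u^{-6})$.
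\end{remark}

\begin{thm}(Shifted Prime Degree Theorem)
\label{SHIFT}
Fix an odd $d \in \Z^+$, and consider CM elliptic curves $E_{/F}$ with $[F:\Q] = dp$ for a prime $p$. \\
a) The order of $E(F)[\tors]$ is bounded in terms of $d$. \\
b) If $p$ is large in terms of $d$ and $E$ is not Olson, then $E$ has a model $E_0$ over a subfield $F_0 \subset F$ with $[F_0:\Q] \mid d$ and $E_0(F_0)[\tors] = E(F)[\tors]$.
\end{thm}

\noindent
(In \cite{BCS} the hypothesis that $E$ is not Olson is made in the proof of part b) rather than in its statement.)
\\ \\
Let us compare the proofs. The starting point is \textbf{real cyclotomy}: if $K \not\subset F$, then torsion in $E(F)$ produces roots of unity in $FK$. Aoki derives this from the adelic main theorem of complex multiplication. In \cite{BCS} it is proved for real $F$ by classifying the real ideals of $\OO$ and making a matrix calculation for each type. The proof of Theorem \ref{ODD} given there also uses ray class fields, a theorem of Parish \cite{Parish} and a computed table of degrees of CM points. For Theorem \ref{PRIME} it adds the bounds of Clark and Xarles \cite{CX} and the list of all imaginary quadratic fields of class number one. Later work goes further, at greater cost. Bourdon and Pollack \cite{BP} find the odd degrees in which each group occurs, taking Theorem \ref{ODD} as input, and Clark \cite[\S 10]{Clark} treats odd degrees by way of a general analysis of CM points on $X_0(M,N)$.

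The closest relative of our argument is that of Prasad and Yogananda \cite{PY}. They observe that $m = \# E(F)[\tors]$ divides $p+1$ when $E$ has supersingular reduction at a degree one prime above a large prime $p$, and they compare densities to get $\varphi(m) \leq 2[F:\Q]$. We apply the same idea to every $\tau \in \gal_F \setminus \gal_{FK}$. It is well known that such a $\tau$ has trace zero (cf. \cite[\S 2]{Serre}), and therefore
\begin{equation}
\label{KEY}
\det(\tau - 1) = \chi(\tau)+1, \qquad \tau^2 = -\chi(\tau).
\end{equation}
The first identity gives real cyclotomy in a few lines. It controls the order of the torsion subgroup and not just the exponent, so noncyclic groups need no separate treatment. The second supplies scalars in the image of Galois, and these take the place of ray class fields. Our only deep input from CM theory is the irreducibility of the class equation.

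Some steps are borrowed. The quadratic twist and the passage to a real subfield in \S 3.2 come from \cite[\S 5]{BCS}, and \S 5 follows the outline of \cite[\S 6.1]{BCS}. The use of class numbers to rule out isogenies is familiar from \cite{Parish}, \cite{Kwon} and \cite{Clark}. Curves over $\Q$ which acquire the groups in rows 11--15 appear in work of Gonz\'alez-Jim\'enez \cite{GJ17}, \cite{GJ20}.

\subsection{The Contents of the Paper}
\textbf{} \\ \\ \noindent
In \S 2 we recall the facts we need and prove real cyclotomy. The Odd Degree Theorem is proved in \S 3, and a reader interested only in that result may stop there. The Prime Degree Theorem is proved in \S 4 and its shifted form in \S 5.

\section{Traces and Real Cyclotomy}

\subsection{Background on CM Elliptic Curves}
\textbf{} \\ \\ \noindent
We use the following textbook results \cite[Thm. 11.1, Prop. 13.2, Cor. 7.28, Prop. 3.11]{Cox}.

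\begin{fact}
\label{FACT}
a) The $j$-invariants of $\OO$-CM elliptic curves are the $h(\Delta)$ distinct numbers $j(\C/\mathfrak{a})$ with $[\mathfrak{a}] \in \Pic \OO$. They form one $\gal_{\Q}$-orbit, on which $\cc$ acts by $[\mathfrak{a}] \mapsto [\mathfrak{a}]^{-1}$. In particular $j(\C/\OO) \in \R$ and $[\Q(j):\Q] = [K(j):K] = h(\Delta)$. \\
b) We have $h(N^2\Delta) = h(\Delta) \cdot [(\OO/N\OO)^{\times} : \OO^{\times}(\Z/N\Z)^{\times}]$. For a prime $\ell$ this reads
\[ h(\ell^2\Delta) = h(\Delta) \cdot \frac{\ell - \left(\frac{\Delta}{\ell}\right)}{[\OO^{\times}:\{\pm 1\}]}. \]
c) If $\ell \equiv 3 \pmod 4$ is prime, then $h(-\ell)$ is odd and less than $\ell$.
\end{fact}

\noindent
(The inequality holds because a reduced form has $-a < b \leq a \leq \sqrt{\ell/3}$.)

Let $E_{/F}$ be an $\OO$-CM elliptic curve over a number field. Elements of $\gal_{FK}$ commute with $\OO$, while $\tau \alpha = \overline{\alpha} \tau$ for $\tau \in \gal_F \setminus \gal_{FK}$ and $\alpha \in \OO$. By the Weil pairing, $\gal_F$ acts on each Tate module $T_{\ell}(E)$ with determinant $\chi$.

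\begin{lemma}
\label{CARTAN}
a) The module $T_{\ell}(E)$ is free of rank one over $\OO_{\ell} = \OO \otimes \Z_{\ell}$. Each $\sigma \in \gal_{FK}$ acts on it as a unit of $\OO_{\ell}$ of norm $\chi(\sigma)$. \\
b) If an odd prime $q$ divides $\Delta$, then $FK$ contains the quadratic subfield of $\Q(\zeta_q)$.
\end{lemma}
\begin{proof}
a) Write $\OO = \Z[\omega]$. Since $\omega \notin \Z + \ell\OO$, it is not a scalar on $E[\ell]$. So $T_{\ell}(E)$ has a $\Z_{\ell}$-basis of the form $v, \omega v$. The rest follows because $\sigma$ is $\OO_{\ell}$-linear. \\
b) A norm from $\OO_q$ has the form $x^2 - \Delta y^2$, so $\chi(\gal_{FK})$ consists of squares mod $q$.
\end{proof}

\noindent
We call a subgroup of prime order \textbf{descending} if it is not $\OO$-stable.

\begin{lemma}
\label{DESC}
a) If $P$ generates the $\OO$-module $E[N]$, then $E/\langle P \rangle$ has CM discriminant $N^2\Delta$. \\
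b) Exactly $1+\left(\frac{\Delta}{\ell}\right)$ subgroups of prime order $\ell$ are $\OO$-stable. The quotient by a descending one has CM discriminant $\ell^2\Delta$. So if some descending subgroup of order $\ell$ is $F$-rational, then $h(\ell^2\Delta) \mid [F:\Q]$.
\end{lemma}
\begin{proof}
a) Write $E = \C/\Lambda$ and $E/\langle P \rangle = \C/\Lambda'$. For $\ell \mid N$, a lift of $P$ identifies $\frac1N\Lambda \otimes \Z_{\ell}$ with $\OO_{\ell}$, and $\Lambda' \otimes \Z_{\ell}$ with $\Z_{\ell} + N\OO_{\ell}$. At the other primes $\Lambda$ and $\Lambda'$ agree. So the multiplier ring of $\Lambda'$ is $\Z + N\OO$. \\
b) The $\OO$-stable subgroups correspond to the ideals of order $\ell$ in $\OO/\ell\OO$. Any other subgroup of order $\ell$ generates $E[\ell]$ over $\OO$. Now apply part a) and Fact \ref{FACT}a).
\end{proof}

\subsection{Real Cyclotomy}
\textbf{} \\ \\ \noindent
Let $\tau \in \gal_F \setminus \gal_{FK}$. On $T_{\ell}(E) \otimes \Q_{\ell}$ it anticommutes with the invertible operator $\sqrt{\Delta}$. So $\tau$ is conjugate to $-\tau$ and has trace zero. Its characteristic polynomial is thus $t^2 + \chi(\tau)$, which proves (\ref{KEY}) on every $T_{\ell}(E)$.

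\begin{thm}(Real Cyclotomy, cf. \cite{Aoki06}, \cite{BCS})
\label{RC}
Suppose $K \not\subset F$, and let $m = \#E(F)[\tors]$. Then $\zeta_m \in FK$ and $\Q(\zeta_m)^+ \subset F$.
\end{thm}
\begin{proof}
Write the $\ell$-primary part of $E(F)[\tors]$ as $M/T_{\ell}(E)$, with $M$ a lattice in $T_{\ell}(E) \otimes \Q_{\ell}$. For $\tau \in \gal_F \setminus \gal_{FK}$ we have $(\tau-1)M \subset T_{\ell}(E)$, so $[M:T_{\ell}(E)]$ divides $\det(\tau-1) = \chi(\tau)+1$. As $\ell$ is arbitrary, $\chi(\tau) \equiv -1 \pmod m$. Every element of $\gal_{FK}$ is a product of two such $\tau$. So $\gal_{FK}$ fixes $\zeta_m$, and $\gal_F$ fixes $\zeta_m + \zeta_m^{-1}$.
\end{proof}

\section{The Odd Degree Theorem}

\subsection{Restrictions on the Torsion Subgroup}
\textbf{} \\ \\ \noindent
We prove parts a) through c) of Theorem \ref{ODD}. Put $m = \#T$. Since $[FK:\Q] \equiv 2 \pmod 4$, no subfield of $FK$ has degree divisible by $4$. In particular $K$ is its only quadratic subfield. By Theorem \ref{RC} we have $\Q(\zeta_m) \subset FK$, so $4 \nmid \varphi(m)$. This leaves three possibilities:
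\begin{itemize}
\item $m \leq 2$;
\item $m = 4$ and $K = \Q(i)$;
\item $m \in \{\ell^n, 2\ell^n\}$ for a prime $\ell \equiv 3 \pmod 4$, and $K = \Q(\sqrt{-\ell})$.
\end{itemize}
In the last case $T$ is cyclic, since $F$ has a real embedding.

Suppose $m = \ell^n$. Then $E(F)[2] = 0$, so some element of $\gal_F$ acts on $E[2]$ with order $3$. Its square lies in $\gal_{FK}$, so $(\OO/2\OO)^{\times}$ has an element of order $3$. Thus $\OO/2\OO \cong \F_4$, that is, $\Delta \equiv 5 \pmod 8$. As $\Delta$ is $-\ell$ times a square, $\ell \equiv 3 \pmod 8$. This proves a).

Suppose $m = 4$, and write $\OO = \Z[fi]$ with $f \geq 1$. By Lemma \ref{CARTAN}b), $f$ is a power of $2$. Since $\zeta_8 \notin FK$, some $\sigma \in \gal_{FK}$ acts on $T_2(E)$ as a unit $a+bfi$ with
\[ a^2 + (bf)^2 \not\equiv 1 \pmod 8. \]
Then $4 \nmid bf$, so $f \leq 2$. If $E[2] \subset E(F)$ then $b$ is even, so $f = 1$. This proves b) and c). \qed

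\subsection{Construction of the Torsion Subgroups}
\textbf{} \\ \\ \noindent
We prove part d). The groups in (1) occur over $\Q$, on the familiar curves
\[ y^2 = x^3+2, \quad y^2 = x^3+x, \quad y^2 = x^3+4x, \quad y^2 = x^3-x. \]
Fix a prime $\ell \equiv 3 \pmod 4$ and $n \geq 1$. Let $\OO$ be the maximal order of $K = \Q(\sqrt{-\ell})$, and let $E$ be an $\OO$-CM elliptic curve over $F_0 = \Q(j(\C/\OO)) \subset \R$.
\\ \\
Step 1: \emph{A point of order $\ell$.} The kernel $C$ of $\sqrt{-\ell}$ is $F_0$-rational of order $\ell$, so $\gal_{F_0}$ acts on it by a character with values in $\F_{\ell}^{\times}$. This group is the product of $\{\pm 1\}$ and a group of odd order. After a quadratic twist we may therefore assume that the character has odd order. When $\ell = 3$ we choose $E: y^2+y = x^3$, for which $C = \langle (0,0) \rangle$.

Now $F_1 = F_0(C)$ is Galois over $F_0$, of odd degree dividing $\ell-1$. Hence $F_1 \subset \R$. By Fact \ref{FACT}c), the degree $[F_1:\Q]$ is prime to $2\ell$.
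\\ \\
Step 2: \emph{A point of order $\ell^n$.} Put
\[ L = F_1K(E[\ell^n]), \qquad F = L \cap \R. \]
The group $\gal_{F_1K}$ fixes $C$ pointwise, so it acts on $E[\ell^n]$ by units congruent to $1$ modulo $\sqrt{-\ell}$. These form an $\ell$-group. Hence $[F:F_1] = [L:F_1K]$ is a power of $\ell$, and $[F:\Q]$ is odd. Since $E(\R)$ contains a circle, it has a point of order $\ell^n$, and this point lies in $E(F)$.
\\ \\
Step 3: \emph{There is no point of order $\ell^{n+1}$ over $L(E[2])$.} Since $\ell \nmid [F_1K:\Q]$, some $\sigma \in \gal_{F_1K}$ moves $\zeta_{\ell^2}$. Put $\tau = \cc\sigma$. By (\ref{KEY}), $\tau^2$ acts on all torsion points as the scalar $u = \chi(\sigma)$. We have $u \not\equiv 1 \pmod{\ell^2}$, while $u \equiv 1 \pmod{\ell}$ because $\tau$ fixes $C$ pointwise. So $\tau^{2\ell^{n-1}}$ acts as a scalar which is $1$ modulo $2\ell^n$ but not modulo $\ell^{n+1}$. It fixes $L(E[2])$ and moves every point of order $\ell^{n+1}$.
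\\ \\
Step 4: \emph{The group $\Z/2\ell^n\Z$.} There is a point of order $2$ over an extension $F' \subset F(E[2])$ of degree $1$ or $3$ over $F$. By Steps 2 and 3 and part a), $E(F')[\tors] \cong \Z/2\ell^n\Z$.
\\ \\
Step 5: \emph{The group $\Z/\ell^n\Z$.} Let $\ell \equiv 3 \pmod 8$. It suffices to show that $E(F)[2] = 0$.

If $\ell = 3$, then $E$ has good reduction at $2$, so $2$ is unramified in $L$. But a point of order $2$ has $4x^3 = -1$, and $2$ ramifies in $\Q(x)$.

If $\ell > 3$, then every subgroup of order $2$ is descending and $h(-4\ell) = 3[F_0:\Q]$. By Lemma \ref{DESC} the $2$-division cubic is irreducible over $F_0$. If it had a root in the Galois extension $F_1$, it would split there. Then $4\ell$ would divide $\#E(F_1)[\tors]$, contrary to part a). So the cubic is irreducible over $F_1$, and it has no root in $F$ because $3 \nmid [F:F_1]$. \qed

\section{The Prime Degree Theorem}
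\noindent
We keep the notation $T = E(F)[\tors]$ and $m = \#T$. The following standard observation lets us prove uniqueness over $\C$.

\begin{lemma}
\label{RIGID}
Let $E$ and $E'$ be elliptic curves over $F$, and let $\lambda: E \to E'$ be an isomorphism over $\overline{F}$. If $\lambda$ maps more than four points of $E(F)$ into $E'(F)$, then it is defined over $F$.
\end{lemma}
\begin{proof}
For $\sigma \in \gal_F$, the homomorphism $\lambda^{\sigma} - \lambda$ has degree at most $4$ and kills more than four points.
\end{proof}

\subsection{The Listed Curves}
\textbf{} \\ \\ \noindent
The discriminants in the table are read off from the $j$-invariants \cite[\S 12.C]{Cox}: for $-\Delta = 3,4,7,8,11,12,16,27,28$ these are
\[ 0,\ 12^3,\ -15^3,\ 20^3,\ -32^3,\ 2 \cdot 30^3,\ 66^3,\ -3 \cdot 160^3,\ 255^3. \]
We check that in each row $E(F)$ \emph{contains} the stated group.
\\ \\
$\bullet$ Row 1: the points $(0,0)$ and $(-1,\zeta_3)$ generate $E[3]$. \\
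$\bullet$ Rows 2 and 10: the cubic splits, and $(0,1)$, resp. $(3,2)$, has order $3$. \\
$\bullet$ Rows 3 and 4: the point $(0,0)$ has order $7$, resp. $5$. In row 4 the kernel of $1+i$ gives a point of order $2$. \\
$\bullet$ Rows 5--9: the curve $W(a,b)$ has full $2$-torsion, and the four points $(ab, \pm ab(a+b))$ and $(-ab, \pm ab(a-b))$ double to $(0,0)$.
\\ \\
In rows 11--15 write $F = \Q(\zeta_N)^+$, with $N$ a power of the prime $\ell$. These curves are defined over $\Q$ and have good reduction away from $\ell$. It is enough to find a $\Q$-rational cyclic subgroup $C \subset E(\R)$ of order $N$. Indeed, $\Q(C)$ is then real, abelian of degree dividing $\varphi(N)$, and unramified away from $\ell$. So it lies in $F$ by the Kronecker--Weber theorem.
\\ \\
$\bullet$ Row 11: let $D = \langle (-1,\zeta_3) \rangle$, and let $C$ be its preimage under $\sqrt{-3}$. Both are $\Q$-rational. Since $D \neq \ker\sqrt{-3}$, the group $C$ is cyclic of order $9$ and $3C = \langle (0,0) \rangle$. So $\cc$, which acts on $C$ by $\pm 1$, acts trivially. \\
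$\bullet$ Row 12: by V\'elu's formulas \cite{Velu} this is the quotient of the previous curve by $D$. Take the image of $C$, noting that $C \cap D = 0$. \\
$\bullet$ Rows 13--15: take $C = \ker\sqrt{-\ell}$. Since $h(\Delta) = 1$, the period lattice is $\mu\OO$ for some $\mu$. It is stable under conjugation, so $\overline{\mu} = \pm\mu$. The invariant $c_6 = 216\mu^{-6}g_3(\OO)$ equals $-453789$, $-25865973$ and $-6776$ respectively. On the other hand $g_3(\OO) > 0$, since it is a positive multiple of $1 - 504\sum_k \sigma_5(k)q^k$ with $q$ real and $|q| \leq e^{-\pi\sqrt7} < \frac{1}{4000}$. So $\mu$ is purely imaginary, and the generator $\mu/\sqrt{-\ell}$ of $C$ is real.
\\ \\
Now let $E_{/F}$ be any non-Olson CM elliptic curve in prime degree $p$. We will show that $(F,\Delta,T)$ occurs in the table and determines the pair $(F,E)$. This will prove Theorem \ref{PRIME}, because the fifteen triples are distinct and, for fixed $F$ and $\Delta$, no listed group contains another.

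\subsection{Odd Prime Degree}
\textbf{} \\ \\ \noindent
Step 1: By Theorem \ref{ODD}, the odd part $C$ of $T$ is cyclic of order $N = \ell^n \geq 7$, and $K = \Q(\sqrt{-\ell})$. By Theorem \ref{RC}, $F = \Q(\zeta_N)^+$, so $\varphi(N) = 2p$.

\emph{Every CM elliptic curve over $F$ has class number one.} Indeed, its class number divides $p$ and so is odd. All conjugates of its $j$-invariant are real, so its Picard group is killed by $2$ by Fact \ref{FACT}a).

If $p = 3$ then $N \in \{7,9\}$. If $p > 3$ then $N = \ell = 2p+1$, which forces $\ell \equiv 2 \pmod 3$. Then $3$ splits in $K$, necessarily into principal ideals. So $12 = x^2 + \ell y^2$ for some integers $x,y$, and $N = 11$.
\\ \\
Step 2: Let $N = 7$ or $11$. By Fact \ref{FACT}b), the condition $h(\Delta) = 1$ gives $\Delta \in \{-7,-28\}$, resp. $\Delta = -11$. Since $h(\ell^2\Delta) > 1$, the group $C$ is not descending. So it is the unique $\OO$-stable subgroup of order $\ell$. By Lemma \ref{RIGID}, $\Delta$ determines $E_{/F}$.
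\\ \\
Step 3: Let $N = 9$. The curve $E' = E/3C$ has two distinct $F$-rational subgroups of order $3$, namely $A = E[3]/3C$ and $B = C/3C$. The triple $(E',A,B)$ determines $(E,C)$, with $E \cong E'/A$.

The CM discriminant $\Delta'$ of $E'$ is divisible by $3$, so one of $A,B$ is descending. Thus $h(9\Delta') = 1$, which forces $\Delta' = -3$. Complex conjugation has only two stable lines in $E'[3]$, so the other of $A,B$ is $\ker\sqrt{-3}$. The three descending subgroups are permuted transitively by $\Aut E'$. Over $\C$ there are therefore only two possible triples, and they give $\Delta = -3$ and $\Delta = -27$. Again $\Delta$ determines $E_{/F}$.
\\ \\
Step 4: If $N = 7$, then $T \cong \Z/14\Z$ by Theorem \ref{ODD}. Otherwise $\Delta \equiv 5 \pmod 8$. The quotient by a rational point of order $2$ would have CM discriminant $4\Delta$ and a point of order $N$, contrary to Steps 2 and 3. So $T = C$.

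\subsection{Quadratic Fields Other Than the CM Field}
\textbf{} \\ \\ \noindent
Let $p = 2$ and $F \neq K$. The biquadratic field $FK$ contains $\zeta_m$, and $\varphi(m) > 2$. So $FK = \Q(\zeta_m)$ with $m \in \{8,12\}$, and $F = \Q(\zeta_m)^+$. Thus either
\[ m = 8, \quad F = \Q(\sqrt2), \quad K \in \{\Q(i), \Q(\sqrt{-2})\}, \]
or
\[ m = 12, \quad F = \Q(\sqrt3), \quad K \in \{\Q(i), \Q(\sqrt{-3})\}. \]
Fix $\tau \in \gal_F \setminus \gal_{FK}$.
\\ \\
Step 1: \emph{A curve over $F$ with CM field $K$ and full $2$-torsion has $\Delta \in \{-4,-8,-12,-16\}$.} Write $\OO = \Z[\omega]$. Since $\tau$ is trivial on the $2$-torsion, $\omega - \overline{\omega} \in 2\OO$, so $\Delta$ is even. Hence there is a descending subgroup of order $2$, and $h(4\Delta) \leq 2$. Fact \ref{FACT}b) now gives $h(\Delta) = 1$ and, in these three fields, the four stated values.
\\ \\
Step 2: Suppose $T \cong \Z/2\Z \oplus \Z/6\Z$. If $K = \Q(i)$, then $E$ or a $2$-isogenous curve has CM discriminant $-16$ and a point of order $3$. This contradicts Lemma \ref{DESC}, as $3$ is inert and $h(-144) = 4$. So $\Delta = -12$. Since $h(-108) = 3$, the subgroup of order $3$ in $T$ is the $\OO$-stable one. By Lemma \ref{RIGID}, $E$ is the curve of row 10.
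\\ \\
Step 3: Suppose $T \cong \Z/2\Z \oplus \Z/4\Z$. Then $T$ is the preimage of $D = 2T$ under doubling, and $E/D$ has full $2$-torsion $T/D$. If $\Delta \in \{-8,-16\}$, then Step 1 applied to $E/D$ shows that $D$ is the $\OO$-stable subgroup of order $2$. If $\Delta = -4$, then $D$ is descending: otherwise $T$ would be $\OO$-stable, and $iP = \tau(iP) = -iP$ for all $P \in T$. The two descending subgroups are exchanged by $i$. In each case Lemma \ref{RIGID} shows that $\Delta$ determines $E_{/F}$. This gives rows 7--9.
\\ \\
Step 4: It remains to exclude $T = \langle P \rangle$. Let $\lambda: E \to E'$ be the quotient by $\frac{m}{2}P$, and let $Q$ generate $\lambda(E[2])$. Then $Q \in E'(F)$ and $Q \notin \lambda(T)$, so $E'(F) \supset \Z/2\Z \oplus \Z/\frac{m}{2}\Z$. Hence $E'$ is one of the curves in rows 7--10. Write $Q = (e,0)$. By descent via $2$-isogeny \cite[Prop. X.4.9]{Silverman}, $x - e$ is a square in $F$ for every affine point $(x,y) \in \lambda(T)$.

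In row 10, apply this to the point of order $2$ in $\lambda(T)$. It follows that the difference of two of the roots $2, -1 \pm 2\sqrt3$ is a square. But these differences have norm $-3$ or $-48$.

In rows 7--9, the point $\lambda(P)$ has $x = \pm ab$ and doubles to $(0,0)$, so $e \in \{-a^2,-b^2\}$. Thus one of $a(a \pm b)$, $b(b \pm a)$ is a square. But the norms of these elements all lie in $\{-1, \pm 2, -4, 8\}$.

\subsection{The CM Field}
\textbf{} \\ \\ \noindent
Finally let $F = K$. By Fact \ref{FACT}a) we have $h(\Delta) = 1$. The next lemma is a special case of a theorem of Stevenhagen \cite{Stevenhagen}. Our proof resembles that of Bourdon and Clark \cite{BC}, with (\ref{KEY}) in place of ray class fields.

\begin{lemma}
\label{SURJ}
If $h(\Delta) = 1$ and $E_{/K}$ has $\OO$-CM, then $\OO^{\times}$ and the image of $\gal_K$ in $\Aut E[N]$ together generate $(\OO/N\OO)^{\times}$.
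\end{lemma}
\begin{proof}
The group $G$ that they generate is unchanged by twisting, so we may assume that $E$ is defined over $\Q$. By (\ref{KEY}), $G$ contains $\pm\chi(\tau)$ for all $\tau \in \gal_{\Q} \setminus \gal_K$. These $\tau$ generate $\gal_{\Q}$, so $G$ contains $Z = \OO^{\times}(\Z/N\Z)^{\times}$.

Let $P$ generate $E[N]$ over $\OO$. An element of $\gal_K$ whose image lies in $Z$ fixes $j(E/\langle P \rangle)$. By Lemma \ref{DESC}a) and Fact \ref{FACT},
\[ [G:Z] \geq [K(j(E/\langle P \rangle)):K] = h(N^2\Delta) = [(\OO/N\OO)^{\times}:Z]. \qedhere \]
\end{proof}

\noindent
Now $T$ is an $\OO$-module. Let $I$ be its annihilator, and put $R = \OO/I$. Since $\gal_K$ acts trivially on $T$, Lemma \ref{SURJ} with $N = m$ shows that $\OO^{\times} \to R^{\times}$ is surjective. If $\OO$ is maximal then it is a principal ideal domain. In that case the submodule $T$ of $E[m] \cong \OO/m\OO$ consists of all points killed by $I$, and $T \cong R$. Below, $\pp_q$ denotes a prime of $\OO$ above $q$.
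\\ \\
Case 1: $\Delta = -3$. Here $\#R^{\times} \mid 6$. As $E$ is not Olson, $I$ is $(3)$, $(2\sqrt{-3})$ or $\pp_7$.
\\ \\
Case 2: $\Delta = -4$. Here $\#R^{\times} \mid 4$, and $T$ contains the kernel of $1+i$. As $E$ is not Olson, $I$ is $(1+i)\pp_5$ or $(1+i)^3$.
\\ \\
Case 3: $\Delta < -4$. Here $R^{\times} = \{\pm 1\}$. A local ring is additively generated by its units, so each local factor of $R$ is $\Z/q\Z$ with $q \in \{2,3,4\}$, and at most one factor has $q > 2$. On the corresponding summand of $T$ the ring $\OO$ acts by scalars. That summand therefore contains no $E[\ell]$, and so it is cyclic of order $q$.

As $E$ is not Olson, two of the factors have $q$ even. So $2$ splits in $\OO$, into principal ideals. Thus $\Delta \equiv 1 \pmod 8$ and $8 = x^2 + |\Delta|y^2$, which gives $\Delta = -7$. Then $3$ is inert, so $R \cong \Z/2\Z \times \Z/4\Z$ and $I = 2\pp_2$.
\\ \\
We have found the triples of rows 1--6. In each, $\OO$ is maximal and $I$ is determined up to conjugation. Conjugating $E$ replaces $I$ by $\overline{I}$, so by Lemma \ref{RIGID} the pair $(F,E)$ is determined. Theorem \ref{PRIME} follows. \qed

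\section{The Shifted Prime Degree Theorem}
\noindent
We prove Theorem \ref{SHIFT}. Torsion on CM elliptic curves is bounded in each fixed degree \cite{Silverberg}. So a) follows from b), and we may assume that $p$ is odd and $E$ is not Olson. Then $T = \langle P \rangle$ has order $m \in \{\ell^n, 2\ell^n\}$ and $K = \Q(\sqrt{-\ell})$. Put $j = j(E)$.
\\ \\
Step 1: Since $h(\Delta)$ is odd, $\Q(j)$ has exactly one real embedding by Fact \ref{FACT}a). Every real embedding of a subfield extends to a real embedding of $\Q(j)$, the degree being odd. Hence $\Q(j) \cap \Q(\zeta_{\ell})^+ = \Q$, and Theorem \ref{RC} gives
\[ \frac{\ell-1}{2} \cdot h(\Delta) \mid dp. \]
So $\frac{\ell-1}{2}$ or $h(-\ell)$ divides $d$. Since $h(-\ell) \to \infty$ \cite{Heilbronn}, we get $\ell \leq B$ for some $B$ depending only on $d$.
\\ \\
Step 2: As $m \geq 7$, the curve $Y_1(m)$ is a fine moduli space. So $(E,P)$ has a model over the residue field $F_0 \subset F$ of the corresponding point, and $[F_0:\Q]$ divides $h(\Delta) \cdot \#\GL_2(\Z/m\Z)$. By Lemma \ref{CARTAN}b), the only odd prime dividing $\Delta$ is $\ell$. It follows from Fact \ref{FACT}b) and c) that no prime greater than $\ell$ divides $[F_0:\Q]$. If $p > B$, then $[F_0:\Q] \mid d$. \qed

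\begin{thebibliography}{BCS17}

\bibitem[Ao95]{Aoki95} N. Aoki, \emph{Torsion points on abelian varieties with complex multiplication}. Algebraic cycles and related topics (Kitasakado, 1994), 1--22, World Scientific, 1995.

\bibitem[Ao06]{Aoki06} N. Aoki, \emph{Torsion points on CM abelian varieties}. Comment. Math. Univ. St. Pauli 55 (2006), 207--229.

\bibitem[BC20]{BC} A. Bourdon and P.L. Clark, \emph{Torsion points and Galois representations on CM elliptic curves}. Pacific J. Math. 305 (2020), 43--88.

\bibitem[BCS17]{BCS} A. Bourdon, P.L. Clark and J. Stankewicz, \emph{Torsion points on CM elliptic curves over real number fields}. Trans. Amer. Math. Soc. 369 (2017), 8457--8496; arXiv:1411.2742.

\bibitem[BP17]{BP} A. Bourdon and P. Pollack, \emph{Torsion subgroups of CM elliptic curves over odd degree number fields}. Int. Math. Res. Not. (2017), 4923--4961.

\bibitem[Cl22]{Clark} P.L. Clark, \emph{CM elliptic curves: volcanoes, reality and applications, Part I}. arXiv:2212.13316.

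\bibitem[CX08]{CX} P.L. Clark and X. Xarles, \emph{Local bounds for torsion points on abelian varieties}. Canad. J. Math. 60 (2008), 532--555.

\bibitem[Co89]{Cox} D.A. Cox, \emph{Primes of the form $x^2+ny^2$}. Wiley, 1989.

\bibitem[GJ17]{GJ17} E. Gonz\'alez-Jim\'enez, \emph{Complete classification of the torsion structures of rational elliptic curves over quintic number fields}. J. Algebra 478 (2017), 484--505.

\bibitem[GJ20]{GJ20} E. Gonz\'alez-Jim\'enez, \emph{Torsion growth over cubic fields of rational elliptic curves with complex multiplication}. Publ. Math. Debrecen 97 (2020).

\bibitem[He34]{Heilbronn} H. Heilbronn, \emph{On the class-number in imaginary quadratic fields}. Quart. J. Math. 5 (1934), 150--160.

\bibitem[Kw99]{Kwon} S. Kwon, \emph{Degree of isogenies of elliptic curves with complex multiplication}. J. Korean Math. Soc. 36 (1999), 945--958.

\bibitem[Ol74]{Olson} L.D. Olson, \emph{Points of finite order on elliptic curves with complex multiplication}. Manuscripta Math. 14 (1974), 195--205.

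\bibitem[Pa89]{Parish} J.L. Parish, \emph{Rational torsion in complex-multiplication elliptic curves}. J. Number Theory 33 (1989), 257--265.

\bibitem[PY01]{PY} D. Prasad and C.S. Yogananda, \emph{Bounding the torsion in CM elliptic curves}. C. R. Math. Acad. Sci. Soc. R. Can. 23 (2001), 1--5; arXiv:math/9810208.

\bibitem[Se72]{Serre} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}. Invent. Math. 15 (1972), 259--331.

\bibitem[Sb88]{Silverberg} A. Silverberg, \emph{Torsion points on abelian varieties of CM-type}. Compositio Math. 68 (1988), 241--249.

\bibitem[Si86]{Silverman} J.H. Silverman, \emph{The arithmetic of elliptic curves}. Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem[St01]{Stevenhagen} P. Stevenhagen, \emph{Hilbert's 12th problem, complex multiplication and Shimura reciprocity}. Adv. Stud. Pure Math. 30 (2001), 161--176.

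\bibitem[V\'e71]{Velu} J. V\'elu, \emph{Isog\'enies entre courbes elliptiques}. C. R. Acad. Sci. Paris S\'er. A 273 (1971), 238--241.

\end{thebibliography}
\end{document}
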